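# OPTIMAL PATHWISE APPROXIMATION OF STOCHASTIC SCHRÖDINGER EQUATIONS BY REPEATED MEASUREMENTS

Claude

*Autonomous unpublished manuscript*

Diffusive stochastic Schrödinger equations are known to be limits in distribution of the Markov chains generated by repeated quantum measurements. We find the exact speed of this convergence for whole trajectories. With $n$ measurements per unit of time, the two processes can be coupled so that their uniform distance in trace norm is of order $\log n/\sqrt n$ in $L^p$, for every finite $p$. No coupling does better, unless the limit is deterministic. The upper bound does not depend on the dimension of the system, which may be infinite, and it allows any finite number of noncommuting noises. For $p=1$ it extends, at the measurement times, to observables which produce jumps.

**1. Introduction.** A quantum system which is watched through its environment follows a random path of states, called a quantum trajectory. In continuous time this path solves a stochastic Schrödinger equation, or Belavkin equation. A concrete justification of these equations comes from repeated interactions [2]. The system meets $n$ fresh probes per unit of time, and each probe is measured as it leaves. The successive states form a Markov chain, and the Belavkin equation describes its limit.

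Pellegrini [18] proved convergence in distribution for a two-level system, two-level probes and a nondiagonal observable. He then treated finite-dimensional systems and general observables, whose limits may also jump [19]; see [4, 11] for other variants. These theorems give no rate. Kolokoltsov obtained rates of order $n^{-1/2}$ for the transition semigroups acting on smooth functions [12], and has recently carried the semigroup approach to infinite-dimensional systems [14]. Such estimates concern the state at a given time. To our knowledge, the order of the distance between the laws of the whole trajectories was not known, even for a two-level system.

Our purpose is to determine this order. Let $\rho_n(t)$ be the discrete trajectory of a Hamiltonian model with bounded operators, and let $\rho_t$ be its diffusive limit. We show that, for every $1\le p<\infty$ and all large $n$,

$$c_1\frac{\log n}{\sqrt n}\ \le\ \inf_{\text{couplings}}\Big(\mathbf E\sup_{t\le T}\|\rho_n(t)-\rho_t\|_{\rm tr}^p\Big)^{1/p}\ \le\ c_2\frac{\log n}{\sqrt n}.$$

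The constant $c_2$ depends neither on the initial state nor on the dimension of the system, and $c_1>0$ as soon as the limit is not deterministic (Theorems 4.2 and 4.3). No ellipticity, commutation or purity is assumed. Theorem 4.4 extends the upper bound, with $p=1$ and at the measurement times, to every observable. Unbounded Hamiltonians, which are allowed in [14], are not treated here.

The rate is the one found by Komlós, Major and Tusnády [15] for random walks, and extended to vectors by Einmahl [8]. Their theorems do not suffice here. When the noises do not commute, the solution depends on the Lévy areas as well as on the driving path. Moreover, the measurement outcomes are not independent. Dyadic couplings involving Lévy areas were used by Davie [7] and by Flint and Lyons [10] for numerical schemes with Gaussian increments, and rates for the rough path Donsker theorem were studied in [6].

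We use the dyadic scheme of [15], with Stein kernels as in Chatterjee [5], and a telescoping over scales in the spirit of rough path theory [17]. The main new step is to make the coupling invariant under the symmetries of the dyadic tree. At each scale, the errors made on the areas then carry independent signs, and they contribute only $n^{-1/2}$. The passage to the physical probability relies on a transport inequality of the type given by Ledoux [16]. The lower bound adapts the argument of Erdős and Rényi [9].

Section 2 presents the discrete trajectories and their asymptotics. Section 3 constructs the continuous ones from a linear equation in an auxiliary Hilbert algebra. Section 4 contains the coupling and the convergence theorems.

**2. Discrete quantum trajectories.**

2.1. *Repeated quantum measurements.* The system is described by a separable Hilbert space $\mathcal H_0$. Let $\mathcal S$ be the real Banach space of self-adjoint trace-class operators on $\mathcal H_0$, with the trace norm $\|\cdot\|_{\rm tr}$. The norm of a linear map on $\mathcal S$ is written $\|\cdot\|$.

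Each probe is a finite-dimensional space $\mathcal H$ in a state $\beta$. It interacts with the system during a time $h=1/n$, $n\ge2$, through a unitary operator $U=U(n)$. An observable of the probe, with spectral projectors $P_i$, is then measured. Put

$$\mathcal L_i(\rho)=\mathrm{Tr}_{\mathcal H}\big[(I\otimes P_i)\,U(\rho\otimes\beta)U^\star\,(I\otimes P_i)\big].$$

These maps are positive and their sum preserves the trace. Starting from a state $\rho_0$, the outcomes $i_1,\dots,i_k$ occur with probability $\mathrm{Tr}[\mathcal L_{i_k}\cdots\mathcal L_{i_1}\rho_0]$ and leave the system in the state

$$\rho^k=\frac{\mathcal L_{i_k}\cdots\mathcal L_{i_1}\rho_0}{\mathrm{Tr}[\mathcal L_{i_k}\cdots\mathcal L_{i_1}\rho_0]}.$$

The discrete quantum trajectory is $\rho_n(t)=\rho^{[nt]}$. Normalizations will be handled by the elementary inequality

$$(2.1)\qquad \Big\|\frac{\sigma}{\mathrm{Tr}\,\sigma}-\frac{\sigma'}{\mathrm{Tr}\,\sigma'}\Big\|_{\rm tr}\le\frac{2\|\sigma-\sigma'\|_{\rm tr}}{\mathrm{Tr}\,\sigma'},$$

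valid for nonzero positive $\sigma,\sigma'$.

2.2. *Asymptotics of one interaction.* Let $\pi_i=\mathrm{Tr}[P_i\beta]$. We label $0,\dots,d$ the outcomes with $\pi_i>0$. The others, labeled $d+1,\dots,d+q$, are called counting outcomes. The diffusive case is the case $q=0$.

Choose $\xi:\{0,\dots,d\}\to\mathbb R^d$ such that $(1,\xi_1,\dots,\xi_d)$ is an orthonormal basis of $L^2(\pi)$. In the diffusive case the measurement record is $Y_n(t)=\sqrt h\sum_{k\le nt}\xi(i_k)$. Given bounded operators $C_1,\dots,C_d$ on $\mathcal H_0$, write $\mathcal B_a\rho=C_a\rho+\rho C_a^\star$ and $\mathcal B(z)=\sum_a z_a\mathcal B_a$.

ASSUMPTION (A). *There exist bounded operators $C_a$, a bounded map $L$, bounded positive maps $\mathcal J_j$ and positive numbers $\delta_n\to0$ such that*

$$\big\|\mathcal L_i-\pi_i\big(1+\sqrt h\,\mathcal B(\xi(i))\big)\big\|\le\sqrt h\,\delta_n\qquad(0\le i\le d),$$

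$$\|\mathcal L_{d+j}-h\mathcal J_j\|\le h\delta_n\quad(1\le j\le q),\qquad \Big\|\sum_{i=0}^{d+q}\mathcal L_i-1-hL\Big\|\le h\delta_n .$$

This forces $\mathrm{Tr}[L\rho]=0$. The asymptotics imposed in [18], with a nondiagonal observable, give (A) with $d=1$, $q=0$ and $C_1=e^{\mathrm i\theta}C$. Hamiltonian models give an explicit $\delta_n$.

PROPOSITION 2.1. *Let $U=\exp\big(-\mathrm ih(H_0\otimes I+I\otimes H_1)-\mathrm i\sqrt h\,V\big)$, where $H_0,H_1,V$ are bounded and self-adjoint and $\mathrm{Tr}_{\mathcal H}[V(I\otimes\beta)]=0$. For every observable, (A) holds with $\delta_n=c/\sqrt n$, where $c$ depends only on the norms of $H_0,H_1,V$.*

PROOF. Put $\alpha=\rho\otimes\beta$. Up to an error $ch^{3/2}\|\rho\|_{\rm tr}$,

$$U\alpha U^\star=\alpha-\mathrm i\sqrt h\,[V,\alpha]-\mathrm ih[H_0\otimes I+I\otimes H_1,\alpha]-\tfrac h2[V,[V,\alpha]].$$

Taking the partial trace gives the third condition, with $L\rho=-\mathrm i[H_0,\rho]-\frac12\mathrm{Tr}_{\mathcal H}[V,[V,\alpha]]$. If $\pi_i=0$, then $P_i\beta=\beta P_i=0$, and only the term $hV\alpha V$ contributes to $\mathcal L_i$. This gives the second condition.

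If $\pi_i>0$, the term of order $\sqrt h$ in $\mathcal L_i(\rho)$ is $\pi_i(D_i\rho+\rho D_i^\star)$, where $\pi_iD_i=-\mathrm i\,\mathrm{Tr}_{\mathcal H}[(I\otimes P_i)V(I\otimes\beta)]$. Since $\sum_{i\le d}\pi_iD_i=0$, we have $D_i=\sum_a\xi_a(i)C_a$ with $C_a=\sum_{i\le d}\pi_i\xi_a(i)D_i$. □

From now on (A) is assumed and $T>0$ is fixed. Let $m=2^N$ be the smallest power of $2$ with $m\ge nT$, and set

$$T'=mh\le2T+1,\qquad \varepsilon_n=\frac{\log n}{\sqrt n}+\delta_n .$$

Let $\kappa$ bound $\|L\|$, $\|\mathcal B_a\|$, $\|\mathcal J_j\|$ and $\sup_n\delta_n$. Unless otherwise stated, constants $c$ depend only on $T,\pi,q,\kappa$ and on the exponent $p$ in use. We write $X=O(u)$ if $\|X\|_p=(\mathbf E|X|^p)^{1/p}\le cu$ for every finite $p$. By Hölder's inequality, $O(u)O(v)=O(uv)$, whatever the dependence between the factors.

**3. Belavkin equations.** In the diffusive case the expected limit is

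$$(3.1)\qquad d\rho_t=L\rho_t\,dt+\sum_{a=1}^d\big(\mathcal B_a\rho_t-\nu_a(\rho_t)\rho_t\big)\,dW^a_t,\qquad \nu_a(\rho)=\mathrm{Tr}[\mathcal B_a\rho],$$

where $W$ is a standard Brownian motion in $\mathbb R^d$. A solution is a continuous adapted process of states which satisfies (3.1) after pairing with each bounded self-adjoint operator. Its record is $Y_t=W_t+\int_0^t\nu(\rho_s)\,ds$.

3.1. *A Hilbert algebra.* The usual martingale inequalities do not hold in trace norm uniformly in the dimension. We therefore compute in a Hilbert space, and return to $\mathcal S$ afterwards.

Take $2d+3$ noncommuting letters $b_1,\dots,b_d,g,r_0,\dots,r_d,r$. For $\lambda\ge1$, let $\mathcal A$ be the real Hilbert space of formal series $u=\sum_wu_ww$, indexed by words $w$ of length $\ell(w)$, with

$$|u|^2=\sum_w(1+\ell(w))^2\lambda^{2\ell(w)}u_w^2<\infty .$$

LEMMA 3.1. *We have $|uv|\le3|u||v|$. If each letter is assigned a map on $\mathcal S$ of norm at most $\lambda/\sqrt{2d+3}$, substitution defines a unital homomorphism $\Pi$ with $\|\Pi u\|\le2|u|$.*

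PROOF. Apply the Cauchy–Schwarz inequality to $(uv)_w=\sum_{w'w''=w}u_{w'}v_{w''}$, and use

$$\sum_{j=0}^\ell\frac{(1+\ell)^2}{(1+j)^2(1+\ell-j)^2}\le\sum_{j=0}^\ell\Big(\frac1{1+j}+\frac1{1+\ell-j}\Big)^2<9 .$$

As there are $(2d+3)^\ell$ words of length $\ell$, the same inequality shows that the substituted series converges absolutely, with $\|\Pi u\|^2\le|u|^2\sum_\ell(1+\ell)^{-2}$. □

Put $G=L-\sum_j\mathcal J_j$, and assign $\Pi b_a=\mathcal B_a$, $\Pi g=G$,

$$\Pi r_i=\frac{\mathcal L_i/\pi_i-1-\sqrt h\,\mathcal B(\xi(i))}{\sqrt h\,\delta_n},\qquad \Pi r=\frac{\sum_{i\le d}\mathcal L_i-1-hG}{h\delta_n}.$$

By (A), Lemma 3.1 applies with $\lambda$ depending only on $\pi,q,\kappa$. With $b(z)=\sum_az_ab_a$, the element

$$(3.2)\qquad M(i)=1+\sqrt h\,b(\xi(i))+hg+\sqrt h\,\delta_n\Big(r_i-\sum_j\pi_jr_j\Big)+h\delta_nr$$

satisfies $\Pi M(i)=\mathcal L_i/\pi_i$.

3.2. *Random products.* For any sequence $(M_k)$ in $\mathcal A$, write $M_{j,k}=M_k\cdots M_{j+1}$, $M_{j,j}=1$ and $M^*=\max_{j\le k}|M_{j,k}|$.

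LEMMA 3.2. *Let $(M_k,M'_k)_{k\le l}$ be independent pairs of random elements of $\mathcal A$, and let $l\tau\le T'$. Suppose that $M_k-1=O(\sqrt\tau)$ and $\mathbf EM_k-1=O(\tau)$, and likewise for $M'_k$.*

(i) *For $j\le k$ we have $\max_{j\le i\le k}|M_{j,i}-1|=O(\sqrt{(k-j)\tau})$ and*
$$M_{j,k}=1+\sum_{j<i\le k}(M_i-1)+O((k-j)\tau).$$

(ii) *We have $M^*=O(1)$.*

(iii) *If $M_k-M'_k=O(\eta\sqrt\tau)$ and $\mathbf E[M_k-M'_k]=O(\eta\tau)$, then $\max_{k\ge j}|M_{j,k}-M'_{j,k}|=O(\eta)$ for each $j$.*

PROOF. Let $\Delta_i$ depend on the $i$th pair, with $\Delta_i=O(\eta\sqrt\tau)$ and $\mathbf E\Delta_i=O(\eta\tau)$. Let $u_i$ depend on the first $i$ pairs. Burkholder's inequality in Hilbert space for the centered part, and the Cauchy–Schwarz inequality for the mean, give for $p\ge2$

$$(3.3)\qquad \Big\|\max_{k'\le k}\Big|\sum_{j<i\le k'}\Delta_iu_{i-1}\Big|\,\Big\|_p^2\le c\eta^2\tau\sum_{j<i\le k}\|u_{i-1}\|_p^2 .$$

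Apply this to $M_{j,k}-1=\sum_i(M_i-1)M_{j,i-1}$. Gronwall's lemma gives $M_{j,k}=O(1)$, and then the first part of (i). The second part is (3.3) with $u_i=M_{j,i}-1$. Assertion (iii) follows in the same way from

$$M_{j,k}-M'_{j,k}=\sum_i(M_i-1)(M_{j,i-1}-M'_{j,i-1})+\sum_i(M_i-M'_i)M'_{j,i-1}.$$

For (ii), add factors equal to $1$ so that $l$ is a power of $2$. Consider the vectors $\mathbf v_j=(M_{j,k\vee j})_k$, with the maximum norm. For $i<j\le k$ we have $M_{i,k}-M_{j,k}=M_{j,k}(M_{i,j}-1)$. Hence (i) gives $\mathbf v_i-\mathbf v_j=O(\sqrt{(j-i)\tau})$. The largest increment of $\mathbf v$ over the $2^s$ dyadic intervals of length $2^{-s}l$ therefore has $L^p$ norm at most $c2^{s/p-s/2}$. Each $\mathbf v_j-\mathbf v_0$ is a sum of at most one such increment for each $s$. We conclude by summing over $s$, with $p>2$. □

Let $Y$ be a standard Brownian motion under a probability $\mathbf Q$. The linear equation

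$$d\Phi_{s,t}=g\,\Phi_{s,t}\,dt+\sum_ab_a\Phi_{s,t}\,dY^a_t,\qquad\Phi_{s,s}=1,$$

has bounded coefficients in the Hilbert space $\mathcal A$. It has a unique continuous solution, which is multiplicative and has independent factors on disjoint intervals. The usual moment estimates give

$$(3.4)\qquad \sup_{s\le u\le t}|\Phi_{s,u}-1-b(Y_u-Y_s)|=O(t-s),\qquad\mathbf E\Phi_{s,t}=e^{(t-s)g}.$$

Put $y_k=Y_{kh}-Y_{(k-1)h}$ and $\Lambda_k(y)=1+b(y_k)+hg$. Then, for each $j$,

$$(3.5)\qquad \max_{k\ge j}|\Lambda_{j,k}(y)-\Phi_{jh,kh}|=O(\sqrt h),\qquad \sup_{t\le T'}|\Phi_{0,t}-\Phi_{0,[nt]h}|=O(\sqrt{h\log n}).$$

The first bound is Lemma 3.2(iii). For the second, use Lemma 3.2(ii) and (3.4) on each time step. The largest of the $m$ remainders is $O(\sqrt h)$, and the largest Brownian oscillation is $O(\sqrt{h\log n})$.

3.3. *Change of measure.* Set $\sigma_t=(\Pi\Phi_{0,t})\rho_0$ and $Z_t=\mathrm{Tr}\,\sigma_t$. They do not depend on $n$, because $\Phi$ involves only the letters $b_a$ and $g$. The maps $\Pi\Phi_{s,t}$ are positive. Indeed Theorem 4.1 below, whose proof does not use this fact, shows that they are limits in law of products of the positive maps $\mathcal L_i/\pi_i$.

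The following construction is classical (see [3], and [13] for well-posedness in infinite dimension). We recall the proof.

PROPOSITION 3.1. *Let $q=0$. Then $Z$ is a positive martingale and $\sup_{t\le T'}Z_t^{\pm1}=O(1)$. Under $Z_{T'}\mathbf Q$, the process $\rho_t=\sigma_t/Z_t$ solves (3.1) with record $Y$. Every solution starting from $\rho_0$ has, jointly with its record, this law.*

PROOF. We have $dZ_t=\sum_a\mathrm{Tr}[\mathcal B_a\sigma_t]\,dY^a_t$ and $|\mathrm{Tr}[\mathcal B_a\sigma_t]|\le\kappa Z_t$. Thus $Z$ is the stochastic exponential of a bounded integrand, which proves the first claim. The second follows from the theorems of Girsanov and Itô.

Conversely, take a solution $\rho'$ with record $Y$, and let $Z'$ be the stochastic exponential of $\int\nu(\rho')\cdot dY$. After weighting by $1/Z'_{T'}$, the process $Y$ is a Brownian motion, and $Z'\rho'$ satisfies the same linear equation as $\sigma$. Gronwall's lemma, applied to $\sup_{\|F\|\le1}\mathbf E\,|\mathrm{Tr}[F(Z'_t\rho'_t-\sigma_t)]|^2$, gives $Z'\rho'=\sigma$. □

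**4. Approximation and convergence.** We first couple independent outcomes with a Brownian motion. We then compare the two linear evolutions, and finally return to the physical probabilities.

4.1. *The discrete approximation.* The coupling is built from the following one-dimensional estimate.

LEMMA 4.1. *Let $\chi$ be the number of marked items in a sample of size $n_2$, drawn without replacement from $n_0$ items of which $n_1$ are marked. Put*

$$\mu=\frac{n_1n_2}{n_0},\qquad s^2=\frac{n_1n_2(n_0-n_1)(n_0-n_2)}{n_0^3},$$

*with $\mu=s=0$ if $n_0=0$. There is a standard Gaussian variable $\gamma$, which is a function of $\chi$ and of an independent uniform variable, such that $\|\chi-\mu-s\gamma\|_p\le c_0p$ for all $p\ge1$. The constant $c_0$ is absolute.*

PROOF. If $s=0$, then $\chi=\mu$. Suppose $s>0$, and set

$$u_+(k)=\frac{(n_1-k)(n_2-k)}{n_0},\qquad u_-(k)=\frac{k(n_0-n_1-n_2+k)}{n_0}.$$

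The weights $P(k)$ of $\chi$ satisfy $P(k)u_+(k)=P(k+1)u_-(k+1)$, and $u_-(k)-u_+(k)=k-\mu$. Hence $\sum_{j>k}(j-\mu)P(j)=P(k)u_+(k)$. Also $u_+(\mu)=s^2$, and $|u_+'|\le1$ on the convex hull of the support.

Let $\omega$ be the sum of $\chi-\mu$ and an independent uniform variable on $[-\frac12,\frac12]$, and let $f$ be its density. For $|w-k+\mu|<\frac12$, its Stein kernel is

$$\tau(w)=\frac1{f(w)}\int_w^\infty vf(v)\,dv=u_+(k)+\int_w^{k-\mu+1/2}v\,dv .$$

It is nonnegative, and $|\tau(w)-s^2|\le2(1+|w|)$.

Write $\omega=\psi(\gamma)$, where $\gamma$ is standard Gaussian and $\psi$ is increasing, continuous and piecewise $C^1$. Put $D=\omega-s\gamma$. For even $p$, integration by parts in $\omega$, and then in $\gamma$, gives

$$\mathbf E[\omega D^{p-1}]=(p-1)\,\mathbf E\big[D^{p-2}\tau(\omega)(1-s/\psi'(\gamma))\big],$$

$$\mathbf E[s\gamma D^{p-1}]=(p-1)\,\mathbf E\big[D^{p-2}(s\psi'(\gamma)-s^2)\big].$$

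The boundary terms vanish because $\omega$ is bounded and $\gamma$ has Gaussian tails. Subtracting, and using $\tau/\psi'+\psi'\ge2\sqrt\tau$, we get

$$\mathbf E[D^p]\le(p-1)\,\mathbf E\big[D^{p-2}(\sqrt{\tau(\omega)}-s)^2\big].$$

Now $(\sqrt\tau-s)^2\le\min(|\tau-s^2|,|\tau-s^2|^2/s^2)$ and $|\tau-s^2|\le2(1+|D|)+2s|\gamma|$. Considering which of the last two terms is larger, we find $(\sqrt\tau-s)^2\le4(1+|D|)+16\gamma^2$. Hölder's inequality yields $\|D\|_p^2\le p(4+4\|D\|_p+16p)$, and the lemma follows. □

A *block* is a set of integers of the form $\{j2^l+1,\dots,(j+1)2^l\}$. If $\#J\ge2$, the first and second halves of the block $J$ are denoted by $J_1$ and $J_2$. For outcomes $(i_k)$ and a Brownian motion $Y$, put $x_k=\sqrt h\,\xi(i_k)$ and

$$x_J=\sum_{k\in J}x_k,\qquad y_J=\sum_{k\in J}y_k,\qquad e_J=x_J-y_J,\qquad t_J=h\,\#J .$$

PROPOSITION 4.1. *There is a probability $\mathbf Q$ carrying independent outcomes $i_1,\dots,i_m$ of law $\pi$ and a standard Brownian motion $Y$ such that, for blocks contained in $\{1,\dots,m\}$:*

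(a) $e_J=O(\sqrt h)$;

(b) $\max_k\sum_{J\ni k}|e_J|=O(\sqrt h\log n)$;

(c) *the law of $(x_k,y_k)_{k\le m}$ is unchanged when the two halves of a block are exchanged.*

PROOF. Two choices of $\xi$ differ by an orthogonal matrix, so we may use a convenient one. For $1\le a\le d$, take

$$\bar\pi_a=\pi_0+\dots+\pi_a,\quad\alpha_a=\frac{\pi_a}{\bar\pi_a},\quad v_a=\pi_a(1-\alpha_a),\quad\xi_a(i)=\frac{1_{\{i=a\}}-\alpha_a1_{\{i\le a\}}}{\sqrt{v_a}}.$$

*Construction.* Start with $m^2$ independent outcomes, and write $S_J=\sum_{k\in J}\xi(i_k)$. First reveal how often each outcome occurs in $J^0=\{1,\dots,m^2\}$. Then visit the blocks with $\#J\ge2$ by decreasing size. In each of them reveal, for $a=d,\dots,1$, the number $\chi$ of outcomes equal to $a$ in $J_1$.

Given the past, $\chi$ has the law of Lemma 4.1. Here $n_0$ and $n_2$ count the outcomes $\le a$ in $J$ and in $J_1$, and $n_1$ counts the outcomes equal to $a$ in $J$. With a fresh uniform variable, the lemma provides $\gamma_{J,a}$, which is standard Gaussian given the past. These variables are therefore independent. Put $\vartheta_{J,a}=|\chi-\mu-s\gamma_{J,a}|$.

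Let $\Gamma_{J^0}$ be an independent centered Gaussian vector with covariance $m^2I$, and define recursively

$$\Gamma_{J_1}=\tfrac12\Gamma_J+\tfrac12\sqrt{\#J}\,\gamma_J,\qquad\Gamma_{J_2}=\tfrac12\Gamma_J-\tfrac12\sqrt{\#J}\,\gamma_J .$$

The vectors $\Gamma_{\{k\}}$ are independent and standard Gaussian, and $\Gamma_J$ is their sum over $J$. The errors $D_J=S_J-\Gamma_J$ satisfy

$$(4.1)\qquad D_{J_1}=\tfrac12D_J+\eta_J,\qquad D_{J_2}=\tfrac12D_J-\eta_J,$$

where, with $l=\#J$ and the convention $0/0=0$,

$$\sqrt{v_a}\,\eta_{J,a}=(\chi-\mu-s\gamma_{J,a})+\Big(\frac{n_1}{n_0}-\alpha_a\Big)\Big(n_2-\frac{n_0}2\Big)+\Big(s-\tfrac12\sqrt{lv_a}\Big)\gamma_{J,a}.$$

*Estimates.* Put $w_J=(|S_{J_1}|^2+|S_{J_2}|^2)/l$. The point $(n_0,n_1,n_2)/l$ lies within $c\sqrt{w_J/l}$ of $(\bar\pi_a,\pi_a,\bar\pi_a/2)$. At the latter point, the two factors of the middle term and the coefficient $s-\frac12\sqrt{lv_a}$ all vanish. Consequently the middle term is at most $cw_J$ in absolute value, and that coefficient at most $c\sqrt{w_J}$. This follows from smoothness when $w_J/l$ is small, and from the trivial bounds $l$ and $c\sqrt l$ otherwise. Thus

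$$(4.2)\qquad|\eta_J|\le c\Big(\sum_a\vartheta_{J,a}+w_J+|\gamma_J|^2\Big),\qquad\text{and in particular }\eta_J=O(1).$$

Fix $k$, and let $J^0\supset\dots\supset J^{2N}=\{k\}$ be the blocks containing it. We claim that, for some $\theta>0$ independent of $n$ and $k$,

$$(4.3)\qquad\mathbf E\exp\Big(\theta\sum_{j<2N}|\eta_{J^j}|\Big)\le c^{N+1}.$$

By Hölder's inequality, the three terms of (4.2) may be treated separately. The $\vartheta_{J,a}$ have uniformly bounded conditional exponential moments, by Lemma 4.1. The $\gamma_J$ are independent Gaussian vectors.

For the remaining term, use the disjoint sets $K^j=J^{j-1}\setminus J^j$, $1\le j\le2N$, and $K^{2N+1}=\{k\}$. The variables $u_j=|S_{K^j}|/\sqrt{\#K^j}$ are independent, and uniformly sub-Gaussian by Hoeffding's inequality. Moreover

$$w_{J^j}\le c\Big(\sum_{i>j}2^{-(i-j)/2}u_i\Big)^2\le c\sum_{i>j}2^{-(i-j)/2}u_i^2 .$$

Hence $\sum_jw_{J^j}\le c\sum_iu_i^2$, and (4.3) follows. Summing (4.3) over $k\le m=2^N$, we obtain $\max_{k\le m}\sum_{J\ni k}|\eta_J|=O(N+1)$.

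Iteration of (4.1) gives

$$|D_J|\le\frac{\#J}{m^2}|D_{J^0}|+2\sum_{J'\supsetneq J}\frac{\#J}{\#J'}|\eta_{J'}|,$$

and $D_{J^0}=O(m)$. We now keep only the first $m$ indices and set $y_k=\sqrt h\,\Gamma_{\{k\}}$. Then $e_J=\sqrt h\,D_J$, and (a) and (b) hold.

*Symmetrization.* The exchanges of halves generate a finite group of permutations of $\{1,\dots,m\}$ which map blocks to blocks. Apply an independent uniform element of this group to the sequence of pairs $(i_k,y_k)$. The laws of $(i_k)$ and of $(y_k)$ are unchanged, (a) and (b) persist, and (c) now holds. Finally, define $Y$ between the grid points by independent Brownian bridges. □

4.2. *The linear equation.* The next result is the core of the article. Under the coupling just constructed, noncommutative products are as close as the sums themselves.

THEOREM 4.1. *Under $\mathbf Q$, let $M_k=M(i_k)$ be given by (3.2). For each $j\le m$,*

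$$\max_{j\le k\le m}|M_{j,k}-\Phi_{jh,kh}|=O(\varepsilon_n).$$

PROOF. *Step 1: reduction.* Put $\phi(z)=b(z)+\frac12b(z)^2$, $\tilde g=g-\frac12\sum_ab_a^2$, and

$$X_k=1+\phi(x_k)+h\tilde g,\qquad X'_k=1+\phi(y_k)+h\tilde g .$$

Both have mean $1+hg$. Lemma 3.2(iii) applies to the pairs $(M_k,X_k)$ with $\eta=\sqrt h+\delta_n$, and to the pairs $(X'_k,\Lambda_k(y))$ with $\eta=\sqrt h$. By (3.5), it remains to prove

$$(4.4)\qquad\max_{j\le k}|X_{j,k}-X'_{j,k}|=O(\sqrt h\log n).$$

The pairs $(X_k,X'_k)$ are not independent, so Lemma 3.2 can only be used for each sequence separately.

Let $X_J$ be the ordered product of the $X_k$ over a block $J$, and let $\hat X_J=1+b(x_J)+t_Jg$. Lemma 3.2(i) and the identity $\mathbf EX_J=(1+hg)^{\#J}$ give

$$(4.5)\qquad X_J-\hat X_J=O(t_J),\qquad\mathbf E[X_J-\hat X_J]=O(t_J^2).$$

The same holds for $X'_J$ and $\hat X'_J$, defined with $y$ in place of $x$.

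*Step 2: telescoping over scales.* Fix a block $K$. For a block $J\subset K$, let $X^{>J}$ be the product of the $X_k$ with $k\in K$ after $J$. Let $X'^{<J}$ be the product of the $X'_k$ with $k\in K$ before $J$. Define

$$F_J=\phi(x_J)-\phi(y_J),\qquad\Sigma_l=\sum_{J\subset K,\ \#J=2^l}X^{>J}F_JX'^{<J}.$$

Since $F_{\{k\}}=X_k-X'_k$, we have $\Sigma_0=X_K-X'_K$. At the largest scale, $\Sigma_l=F_K$. In between,

$$\Sigma_{l-1}-\Sigma_l=\sum_{J\subset K,\ \#J=2^l}X^{>J}R_JX'^{<J},\qquad R_J=X_{J_2}F_{J_1}+F_{J_2}X'_{J_1}-F_J .$$

Abbreviate $b(x_{J_i})$, $b(y_{J_i})$, $b(e_{J_i})$ to $\mathsf x_i,\mathsf y_i,\mathsf e_i$. By Proposition 4.1(a),

$$F_{J_i}=\mathsf e_i+\tfrac12(\mathsf x_i\mathsf e_i+\mathsf e_i\mathsf y_i)=\mathsf e_i+O(\sqrt{ht_J}).$$

Together with (4.5), this gives

$$R_J=F_{J_1}+F_{J_2}-F_J+\mathsf x_2\mathsf e_1+\mathsf e_2\mathsf y_1+O(\sqrt h\,t_J).$$

We have the exact identities

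$$\mathsf x_2\mathsf e_1+\mathsf e_2\mathsf y_1=\mathsf x_2\mathsf x_1-\mathsf y_2\mathsf y_1,$$

$$F_{J_1}+F_{J_2}-F_J=-\tfrac12(\mathsf x_1\mathsf x_2+\mathsf x_2\mathsf x_1)+\tfrac12(\mathsf y_1\mathsf y_2+\mathsf y_2\mathsf y_1).$$

Hence $R_J=Q_J+O(\sqrt h\,t_J)$, where

$$Q_J=\tfrac12\big([\mathsf x_2,\mathsf x_1]-[\mathsf y_2,\mathsf y_1]\big)=\tfrac12\big([\mathsf e_2,\mathsf x_1]+[\mathsf y_2,\mathsf e_1]\big)=O(\sqrt{ht_J}).$$

*Step 3: cancellation.* The product $X^{>J}$ is a product of factors $X_{J'}$ over blocks $J'$ of the same size as $J$. Replace each factor by $\hat X_{J'}$, and call the result $\hat X^{>J}$. By (4.5) and Lemma 3.2(iii) with $\tau=t_J$, we have $X^{>J}-\hat X^{>J}=O(\sqrt{t_J})$. Define $\hat X'^{<J}$ in the same way. As the $t_J$ add up to $t_K$,

$$\Sigma_{l-1}-\Sigma_l=\sum_{J\subset K,\ \#J=2^l}\hat X^{>J}Q_J\hat X'^{<J}+O(\sqrt h\,t_K).$$

Exchange the halves of one block $J$ of size $2^l$. This changes the sign of $Q_J$. It leaves unchanged all the other $Q_{J'}$ at this scale, and all the hatted products, which depend only on sums over whole blocks of size $2^l$. By Proposition 4.1(c), the law of the last sum is thus unchanged if its terms are multiplied by independent random signs. Khintchine's inequality in Hilbert space bounds its $L^p$ norm, for $p\ge2$, by

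$$c\Big(\sum_J\|\hat X^{>J}Q_J\hat X'^{<J}\|_p^2\Big)^{1/2}\le c\Big(\sum_Jht_J\Big)^{1/2}=c\sqrt{ht_K}.$$

There are at most $N\le c\log n$ scales, and $F_K=b(e_K)+O(\sqrt{ht_K})$. Therefore

$$(4.6)\qquad X_K-X'_K=b(e_K)+E_K,\qquad E_K=O(\sqrt{ht_K}\,\log n).$$

*Step 4: the maximum.* Split $\{j+1,\dots,k\}$ into its maximal blocks $K$. There are at most two of each size. Unless $K=\{1,\dots,m\}$, its parent and its sibling both contain $j$ or both contain $k+1$, and $e_K$ is the difference of their errors. Telescoping over the blocks $K$ gives

$$\max_{j\le k}|X_{j,k}-X'_{j,k}|\le c\,X^*X'^*\Big(\max_i\sum_{J\ni i}|e_J|+\sum_{l=0}^N\max_{\#K=2^l}|E_K|\Big).$$

Here $X^*X'^*=O(1)$ by Lemma 3.2(ii), and the first term in brackets is controlled by Proposition 4.1(b). There are $T'/t$ blocks of duration $t=2^lh$. By (4.6), the corresponding maximum has $L^p$ norm at most $c(T'/t)^{1/p}\sqrt{ht}\log n$. For $p>2$ these bounds add up to at most $c\sqrt h\log n$. This proves (4.4). □

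4.3. *Convergence theorems.* The two physical probabilities have close densities with respect to $\mathbf Q$. The next lemma turns this into a small displacement of the noise. It is a variant of an inequality in [16].

We use the following fact ([1], Theorem 8.3.1). Let $p>1$, and let $(\mu_u)_{0\le u\le1}$ be a weakly continuous curve of probabilities on $\mathbb R^D$ with finite $p$th moments. If $\partial_u\mu_u+\mathrm{div}(v_u\mu_u)=0$ in the sense of distributions, then the Wasserstein distance satisfies $W_p(\mu_0,\mu_1)\le\int_0^1\|v_u\|_{L^p(\mu_u)}\,du$.

LEMMA 4.2. *Let $\gamma_D$ be the standard Gaussian measure on $\mathbb R^D$, and let $p\ge2$. Let $f_0,f_1$ be probability densities with respect to $\gamma_D$, with $f_0,f_1,1/f_0\in L^{2p}(\gamma_D)$. Then*

$$W_p(f_0\gamma_D,f_1\gamma_D)\le c_p\|f_1-f_0\|_{2p}\,\|1/f_0\|_{2p}^{1-1/p},$$

*where $c_p$ depends only on $p$.*

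PROOF. Let $B$ be a Brownian motion in $\mathbb R^D$. Write $(f_1-f_0)(B_1)=\int_0^1\zeta_s\cdot dB_s$, and put $v(z)=\mathbf E[\int_0^1\zeta_s\,ds\mid B_1=z]$. The Burkholder–Davis–Gundy inequality gives $\|v\|_{2p}\le c_p\|f_1-f_0\|_{2p}$.

For a test function $\varphi$, the Itô integrand of $\varphi(B_1)$ is $\mathbf E[\nabla\varphi(B_1)\mid\mathcal F_s]$. Hence $\int\varphi\,(f_1-f_0)\,d\gamma_D=\int\nabla\varphi\cdot v\,d\gamma_D$. With $f_u=(1-u)f_0+uf_1$, the curve $f_u\gamma_D$ thus solves the continuity equation with velocity $v/f_u$. Since $f_u\ge(1-u)f_0$,

$$\|v/f_u\|_{L^p(f_u\gamma_D)}\le(1-u)^{1/p-1}\|v\|_{2p}\|1/f_0\|_{2p}^{1-1/p}.$$

It remains to integrate in $u$. □

We come to the main result.

THEOREM 4.2. *Assume (A) with $q=0$. Let $1\le p<\infty$ and $n\ge2$, and let $\rho_0$ be any state. The discrete quantum trajectory and the solution of (3.1), with their records, can be realized on one probability space so that*

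$$\Big\|\sup_{t\le T}\big(\|\rho_n(t)-\rho_t\|_{\rm tr}+|Y_n(t)-Y_t|\big)\Big\|_p\le c\Big(\frac{\log n}{\sqrt n}+\delta_n\Big).$$

*The constant depends only on $p,T,\pi,\kappa$.*

PROOF. Put $Z^n=\mathrm{Tr}[(\Pi M_{0,m})\rho_0]$ and $Z=Z_{T'}$. Since $\Pi M(i)=\mathcal L_i/\pi_i$, the outcomes have their physical law under $Z^n\mathbf Q$. By Proposition 3.1, $\sigma_t/Z_t$ solves (3.1) under $Z\mathbf Q$. Lemma 3.2, Proposition 3.1 and Theorem 4.1 show that, under $\mathbf Q$,

$$Z^n=O(1),\qquad Z^{\pm1}=O(1),\qquad Z^n-Z=O(\varepsilon_n).$$

By the Cauchy–Schwarz inequality, every $O$-estimate under $\mathbf Q$ therefore holds under $Z^n\mathbf Q$ and under $Z\mathbf Q$ as well.

The vector $y/\sqrt h\in\mathbb R^{dm}$ is standard Gaussian under $\mathbf Q$. Under the two other probabilities it has densities $f_1=\mathbf E[Z^n\mid y]$ and $f_0=\mathbf E[Z\mid y]$. Jensen's inequality gives $f_1-f_0=O(\varepsilon_n)$ and $1/f_0=O(1)$. Lemma 4.2, with exponent $4p$, provides a coupling $(y,y')$ of these two laws with $\|y-y'\|_{4p}\le c\sqrt h\,\varepsilon_n$.

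Glue together three laws:

1. the law of $((i_k),y)$ under $Z^n\mathbf Q$;
2. the law of the pair $(y,y')$;
3. the law under $Z\mathbf Q$ of the path $Y$ and of its increments, which we identify with $y'$.

On the resulting space, Theorem 4.1 and (3.5) give

$$\max_k|M_{0,k}-\Lambda_{0,k}(y)|=O(\varepsilon_n),\qquad\sup_{t\le T'}|\Lambda_{0,[nt]}(y')-\Phi_{0,t}|=O(\varepsilon_n).$$

Telescoping gives

$$\max_k|\Lambda_{0,k}(y)-\Lambda_{0,k}(y')|\le c\,\Lambda^*(y)\Lambda^*(y')\sum_k|y_k-y'_k|\le c\,\Lambda^*(y)\Lambda^*(y')\sqrt m\,|y-y'| .$$

Both factors $\Lambda^*$ are $O(1)$, and $mh=T'$. Altogether,

$$\Big\|\sup_{t\le T}|M_{0,[nt]}-\Phi_{0,t}|\Big\|_{2p}\le c\varepsilon_n .$$

The coefficients of the word $b_a$ in $M_{0,[nt]}$ and in $\Phi_{0,t}$ are $Y^a_n(t)$ and $Y^a_t$. This gives the bound on the records. The bound on the states follows by applying $\Pi$, inequality (2.1) and the estimate $\sup_t1/Z_t=O(1)$. □

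REMARK. As $\delta_n\to0$, this contains the convergence in distribution of [18], Theorem 4.4. In the Hamiltonian model of Proposition 2.1 the bound is $c\log n/\sqrt n$. The same bound then holds for the error on the expectation of any $1$-Lipschitz functional of the path.

The logarithm cannot be removed for any nontrivial model, even if only the measurement times are considered.

THEOREM 4.3. *Assume (A) with $q=0$, and suppose that the solution of (3.1) is not deterministic on $[0,T]$. There is $c_1>0$, depending on the model, on $\rho_0$ and on $T$, such that for all large $n$ and every coupling*

$$\mathbf P\Big[\max_{k\le nT}\|\rho^k-\rho_{k/n}\|_{\rm tr}\ge c_1\frac{\log n}{\sqrt n}\Big]\ge c_1 .$$

PROOF. For a self-adjoint $F$ with $\|F\|\le1$, put $f_t=\mathrm{Tr}[F\rho_t]$. Then $df_t=\mathrm{Tr}[FL\rho_t]\,dt+\theta_t\cdot dW_t$, where $\theta^a_t=\mathrm{Tr}[F\mathcal B_a\rho_t]-\nu_a(\rho_t)f_t$. If $\theta$ vanished identically for every $F$, we would have $\rho_t=e^{tL}\rho_0$. By continuity, we can therefore choose $F$, numbers $\theta_0,\alpha>0$ and $0\le t_0<t_1\le T$ such that, with probability at least $\alpha$, we have $|\theta_t|\ge\theta_0$ on $[t_0,t_1]$.

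Let $u>0$ and $l=\lceil u\log n\rceil$. The interval $[t_0,t_1]$ contains a number of order $n/\log n$ of consecutive windows $[s_j,s_j+lh]$ with endpoints on the grid. Since $\theta$ is an Itô process with bounded coefficients,

$$f_{s_j+lh}-f_{s_j}=\theta_{s_j}\cdot(W_{s_j+lh}-W_{s_j})+O(lh).$$

The largest remainder has $L^4$ norm at most $cn^{1/4}lh=o(\sqrt h)$. The main term equals $|\theta_{s_j}|\sqrt{lh}\,\gamma_j$, where the $\gamma_j$ are independent standard Gaussian variables (use a fixed direction when $\theta_{s_j}=0$). With probability tending to $1$, we have $\max_j|\gamma_j|\ge\sqrt{\log n}$. Hence, with probability at least $\alpha-o(1)$, the state $\rho_t$ moves by at least $(\theta_0\sqrt u-o(1))\sqrt h\log n$ across some window.

On the other hand, (A) and (2.1) give $\|\rho^{k+1}-\rho^k\|_{\rm tr}\le c_*\sqrt h$ surely, for a constant $c_*>0$. So the discrete state moves by at most $(c_*u+o(1))\sqrt h\log n$ across any window. Choose $u=(\theta_0/2c_*)^2$, so that $\theta_0\sqrt u=2c_*u$. At one endpoint of the window found above, the two states differ by at least $(c_*u/2-o(1))\sqrt h\log n$. □

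4.4. *Counting outcomes.* Now let $q\ge1$. Add to $\mathbf Q$ independent Poisson processes $\tilde N^1,\dots,\tilde N^q$ of rate $1$. Let $\Psi_{s,t}$ be the time-ordered product of the maps $\Pi\Phi$ between the Poisson points of $(s,t]$, with a factor $\mathcal J_j$ at each point of $\tilde N^j$. We redefine $\sigma_t=e^{qt}\Psi_{0,t}\rho_0$. It is positive and solves

$$d\sigma_t=L\sigma_t\,dt+\sum_a\mathcal B_a\sigma_t\,dY^a_t+\sum_j(\mathcal J_j-1)\sigma_{t-}\,(d\tilde N^j_t-dt).$$

Its trace $Z_t$ is a martingale. As usual [3], the jump-diffusion trajectory is defined as $\rho_t=\sigma_t/Z_t$ under $Z_{T'}\mathbf Q$. It solves (3.1) with the additional terms

$$\Big(\frac{\mathcal J_j\rho_{t-}}{\mathrm{Tr}[\mathcal J_j\rho_{t-}]}-\rho_{t-}\Big)\big(d\tilde N^j_t-\mathrm{Tr}[\mathcal J_j\rho_{t-}]\,dt\big),\qquad1\le j\le q .$$

THEOREM 4.4. *Assume (A), with any observable. There is a coupling such that*

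$$\mathbf E\max_{k\le nT}\|\rho^k-\rho_{k/n}\|_{\rm tr}\le c\Big(\frac{\log n}{\sqrt n}+\delta_n\Big),$$

*where $c$ depends only on $T,\pi,q,\kappa$.*

PROOF. Call $((k-1)h,kh]$ the $k$th cell. If it contains no Poisson point, keep the outcome $i_k$. Otherwise replace it by $d+j$, where $j$ is the type of the first point. The new outcomes are independent, with probabilities $w_i=e^{-qh}\pi_i$ for $i\le d$ and $w_{d+j}=(1-e^{-qh})/q$.

Let $\sigma^k$ be the result of applying the first $k$ maps $\mathcal L_i/w_i$ to $\rho_0$. Then $\sigma^k=e^{qkh}\Psi^n_k\rho_0$, where $\Psi^n_k$ is a product with one factor per cell. The factor is $\Pi M_l$ if the cell $l$ is empty, and $\mathcal J_j+O(\varepsilon_n)$ if its outcome is $d+j$. The physical probabilities are $Z^n\mathbf Q$ and $Z\mathbf Q$, where now $Z^n=\mathrm{Tr}\,\sigma^m$ and $Z=Z_{T'}$. Put

$$\Delta=\max_{k\le m}\|\Psi^n_k-\Psi_{0,kh}\| .$$

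Condition on the Poisson processes, which have $n_*$ points in $[0,T']$. Split the cells into at most $2n_*+1$ pieces: single occupied cells, and maximal runs of empty cells. For each piece and each of the two models, take the largest norm of a product over consecutive cells of the piece, the empty product included. Let $A$ and $A'$ be the products of these numbers over all pieces, for the discrete and the continuous model. Within each model the pieces are independent. Lemma 3.2(ii) and (3.4) thus bound the conditional $L^p$ norms of $A$ and $A'$ by $c^{n_*+1}$.

Suppose that no cell contains two points. On each piece, the products of the two models taken from the start of the piece differ by $O(\varepsilon_n)$, uniformly in the endpoint. For a run this is Theorem 4.1. For an occupied cell it follows from (3.4). By telescoping, $\Delta$ is at most $AA'$ times the sum of these differences. Its conditional $L^2$ norm is therefore at most $c^{n_*+1}\varepsilon_n$.

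In the other case we use $\Delta\le A+A'$. Given $n_*$, this case has probability at most $n_*^2/m$. Since $n_*$ has all exponential moments, we conclude that $\|\Delta\|_2\le c\varepsilon_n$ and $\|A'\|_2\le c$.

Couple $Z^n\mathbf Q$ and $Z\mathbf Q$ so that they coincide on their common part $(Z^n\wedge Z)\mathbf Q$. The remaining mass is $\frac12\mathbf E|Z^n-Z|$, and two states are at distance at most $2$. Moreover $Z\le e^{qT'}A'Z_{kh}$ for every $k$. By (2.1), the expected maximal distance is at most

$$\mathbf E|Z^n-Z|+2\,\mathbf E\Big[1_{\{Z>0\}}\,Z\max_k\frac{\|\sigma^k-\sigma_{kh}\|_{\rm tr}}{Z_{kh}}\Big]\le c\,\mathbf E[(1+A')\Delta]\le c\varepsilon_n,$$

where these expectations are under $\mathbf Q$. □
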